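\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\proj}{proj}
\newcommand{\tuple}[1]{\mathbf{#1}}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sF}{\mathbb F}
\newcommand{\sX}{\mathbb X}
\newcommand{\gG}{\mathscr G}
\newcommand{\V}{\mathcal V}
\newcommand{\inst}{\mathcal I}
\newcommand{\Ginj}{\mathcal G_{\sA}^{\mathrm{Inj}}}

\begin{document}

\title{A Short Proof that Quasi J\'onsson Operations Imply Bounded Width over Neoliberal Structures of Finite Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
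J\'onsson polymorphisms guarantee that a finite-domain Constraint Satisfaction Problem is solved by local consistency checking. Nagy, Pinsker, and Wrona obtained an infinite-domain counterpart of this fact: a first-order expansion of a $k$-neoliberal structure of finite duality with quasi J\'onsson polymorphisms is implicationally simple on injective instances, and its relational width is therefore explicitly bounded.

We give a short, self-contained proof of both statements, with the same hypotheses and the same bound. Finite duality turns a cycle of implications into a digraph with loops, and one application of the J\'onsson identities to this digraph gives a contradiction for all $k\geq 2$ at once. The proof needs no critical relations and no binary injective polymorphisms.
\end{abstract}

\section{Introduction}

The \emph{Constraint Satisfaction Problem} $\Csp(\sA)$ of a relational structure $\sA$, the \emph{template}, asks whether a given finite set of constraints built from the relations of $\sA$ can be satisfied. For finite templates, identities satisfied by polymorphisms determine whether this problem is in P or NP-complete~\cite{Bulatov,Zhuk}, and whether it has \emph{bounded width}, i.e., is solved by local consistency checking~\cite{BK14}. A precursor of the latter result was the theorem of Barto and Kozik that J\'onsson polymorphisms imply bounded width~\cite{BK09}.

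The Bodirsky-Pinsker conjecture predicts a complexity dichotomy for templates that are first-order definable in finitely bounded homogeneous structures; see~\cite{BodirskyBook}. Over such templates one cannot assume polymorphisms to be idempotent, and J\'onsson's condition takes the following form.

\begin{definition}\label{def:jonsson}
Ternary operations $J_1,\ldots,J_{2n+1}$ on a set form a \emph{chain of quasi J\'onsson operations} if they satisfy the identities
\begin{align}
J_1(x,x,y)&=J_1(x,x,x),\label{eq:first}\\
J_i(x,y,x)&=J_i(x,x,x) &&(i\in[2n+1]),\label{eq:middle}\\
J_{2i-1}(x,y,y)&=J_{2i}(x,y,y) &&(i\in[n]),\label{eq:odd}\\
J_{2i}(x,x,y)&=J_{2i+1}(x,x,y) &&(i\in[n]),\label{eq:even}\\
J_{2n+1}(x,y,y)&=J_{2n+1}(y,y,y).\label{eq:last}
\end{align}
\end{definition}

\subsection{The main result}

We reprove the following theorem and corollary of Nagy, Pinsker, and Wrona. The notions involved are defined in Sections~\ref{sect:prelims} and~\ref{sect:simple}.

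\begin{theorem}[{\cite[Theorem~9]{NPW}}]\label{thm:main}
Let $\sA$ be a first-order expansion of a $k$-neoliberal structure $\sB$ of finite duality, where $k\geq2$. If a chain of quasi J\'onsson operations preserves $\sA$, then $\sA$ is implicationally simple on injective instances.
\end{theorem}

\begin{corollary}[{\cite[Corollary~10]{NPW}}]\label{cor:main}
Under the hypotheses of Theorem~\ref{thm:main}, $\sA$ has relational width $(k,\max(k+1,b_{\sB}))$. In particular, $\Csp(\sA)$ is in P.
\end{corollary}

The idea is as follows. A cycle of implications defines a digraph on $k$-tuples, together with a set $C$ of vertices that no arc leaves. By finite duality, a power of this digraph has loops at two tuples $(a,\tuple c)\in C$ and $(b,\tuple c)\notin C$ that differ in only one entry. Apply $J_i$ to three arcs, with these loops as the outer arguments. By~\eqref{eq:middle}, only the first entries of the middle arc affect the result. This leaves enough freedom to move the middle argument from $a$ to $b$ and back, and the remaining identities then produce a walk out of $C$.

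\subsection{Related work}

Implicational simplicity originates in the work of Wrona~\cite{Wrona20} on templates of bounded strict width over binary structures. Nagy and Pinsker~\cite{NP} extended this work to $k$-neoliberal structures with $k\geq3$, and Wrona~\cite{Wrona24} treated quasi directed J\'onsson operations over symmetric binary structures with free amalgamation. Implications also underlie the recent dichotomy of Dorochko and Wrona~\cite{DW}. The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one, which we simplify in four ways.

\begin{itemize}
\item In~\cite{NPW}, compositions of implications are kept injective, which already requires the J\'onsson operations. They are then refined to \emph{complete implications} and to \emph{critical relations}. We use injectivity only inside the individual implications, and replace the refinements by two orbits found with the pigeonhole principle.
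\item Critical relations are excluded in~\cite{NPW} by one argument for $k\geq3$ and by a much longer one for $k=2$. Here one argument serves for all $k$.
\item For $k=2$, disequality is shown to be primitively positively definable in~\cite[Lemma~42]{NPW} by an analysis of ternary and quaternary implications under J\'onsson operations. We derive this in a few lines from finite duality, without polymorphisms (Lemma~\ref{lem:orbitals}).
\item The reduction to injective instances in~\cite{NPW} relies on results about binary polymorphisms from~\cite{MP,MNP,MarimonPinsker}. We obtain it directly from Lemma~\ref{lem:separating}.
\end{itemize}

Several ideas are inherited. Applying finite duality to long paths and long compositions, and exchanging the middle argument of $J_i$, are taken from~\cite[Lemmas~26, 39, and~40]{NPW}. Our Lemma~\ref{lem:separating} condenses Lemmas~26 and~28 and Corollary~29 of that paper. Steps~3 and~4 in the proof of Corollary~\ref{cor:main} follow its Proposition~21 and Lemma~20, which build on~\cite{Wrona20,MNPW}. The zigzag in Lemma~\ref{lem:zigzag} goes back to J\'onsson~\cite{Jonsson}, and transporting connectivity by polymorphisms is a standard technique of absorption theory~\cite{BK12}. None of these results is assumed below.

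\section{Preliminaries}\label{sect:prelims}

\subsection{Relational structures and permutation groups}

We put $[m]:=\{1,\ldots,m\}$, and denote the set of injective $m$-tuples over $A$ by $I_m^A$. The \emph{scope} of a tuple is the set of its entries. Binary relations are viewed as digraphs and composed from left to right, and $R^m$ is the $m$-fold composition of $R$.

A formula is \emph{primitive positive} (pp) if it uses only atomic formulas, including equalities, conjunction, and existential quantification. The set of assignments of the free variables that satisfy $\phi$ in $\sA$ is $\phi^{\sA}$. For a set $K$ of assignments, $\proj_{\tuple u}(K):=\{f(\tuple u)\mid f\in K\}$. A \emph{first-order expansion} of $\sB$ is obtained by adding first-order definable relations to $\sB$.

A structure $\sB$ has \emph{finite duality} if there are finitely many finite structures, the \emph{obstructions}, such that a finite $\sX$ has a homomorphism to $\sB$ exactly when no obstruction has a homomorphism to $\sX$. The same condition for embeddings says that $\sB$ is \emph{finitely bounded}; the forbidden structures are then called \emph{bounds}. The least possible size of the largest bound is $b_{\sB}$.

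\begin{definition}\label{def:neoliberal}
Let $|A|\geq k\geq2$. A permutation group $\gG$ on $A$ is \emph{$k$-neoliberal} if it has finitely many orbits of $m$-tuples for every $m$, and the following hold.
\begin{itemize}
\item \emph{$(k-1)$-transitivity:} $I_m^A$ is a single orbit for all $m<k$.
\item \emph{$k$-homogeneity:} two tuples of the same length $m\geq k$ lie in the same orbit whenever all their corresponding $k$-subtuples do.
\item \emph{No $k$-algebraicity:} if $S\subseteq A$, $|S|<k$, and $a\in A\setminus S$, then some $\alpha\in\gG$ fixes $S$ pointwise and moves $a$.
\end{itemize}
A structure $\sB$ is \emph{$k$-neoliberal} if its relations are the orbits of injective $k$-tuples of such a group, with or without the remaining orbits of $k$-tuples.\footnote{The definition in~\cite{NPW} includes all orbits, while the proofs there apply finite duality to the injective ones. Our proofs are valid for either signature.}
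\end{definition}

Orbits always refer to $\gG$, and an \emph{injective orbital} is an orbit contained in $I_2^A$. Every relation definable in $\sB$ is a union of orbits. An \emph{atom} is an expression $O(\tuple t)$, where $O\subseteq I_k^A$ is an orbit and each entry of $\tuple t$ is a variable or an element of $A$, called a \emph{parameter}. We use $k$-homogeneity in the following form.
\begin{itemize}
\item[(H)] Let $U$ be finite, $|U|\geq k$, and let $h\colon U\to A$ be injective. If $f\colon U\to A$ satisfies all parameter-free atoms that $h$ satisfies, then $f=\alpha h$ for some $\alpha\in\gG$.
\end{itemize}

\subsection{Constraint satisfaction problems and bounded width}

An \emph{instance} $\inst$ over $\sA$ consists of a finite set $\V$ of variables and finitely many \emph{constraints}. A constraint is a set $K\subseteq A^U$ that is pp-definable in $\sA$, where $U\subseteq\V$ is its \emph{scope}. A \emph{solution} is a map $\V\to A$ whose restriction to the scope of each constraint belongs to that constraint. The instance is \emph{non-trivial} if no constraint is empty. The instances of $\Csp(\sA)$ are those whose constraints are given by relations of $\sA$.

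\begin{definition}
Let $k\leq\ell$. An instance $\inst$ is \emph{$(k,\ell)$-minimal} if
\begin{itemize}
\item any set of at most $\ell$ variables lies in the scope of a constraint, and
\item for each tuple $\tuple u$ of variables of length at most $k$, all constraints whose scope contains $\tuple u$ have the same projection onto $\tuple u$, denoted by $\proj_{\tuple u}(\inst)$.
\end{itemize}
The structure $\sA$ has \emph{relational width $(k,\ell)$} if all non-trivial $(k,\ell)$-minimal instances over $\sA$ have solutions.
\end{definition}

As usual, complexity statements refer to templates of finite signature. For such a first-order expansion $\sA$ of a $k$-neoliberal structure, the minimality algorithm converts an instance of $\Csp(\sA)$ in polynomial time into a $(k,\ell)$-minimal instance over $\sA$ with the same solutions~\cite[Section~2.3]{MNPW}. Hence relational width $(k,\ell)$ places $\Csp(\sA)$ in P.

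\subsection{Polymorphisms}

An operation \emph{preserves} $\sA$, or is a \emph{polymorphism} of $\sA$, if every relation of $\sA$ is closed under its componentwise application. The same is then true of every pp-definable relation. For a chain of quasi J\'onsson polymorphisms, setting $x=y$ in~\eqref{eq:odd} and~\eqref{eq:even} shows that the unary polymorphism
\[
e(x):=J_i(x,x,x)
\]
does not depend on $i$.

\section{Proof of the main result}

From now on, $\sA$, $\sB$, and $k$ are as in Theorem~\ref{thm:main}, $A$ is the domain, $\gG$ is the group from Definition~\ref{def:neoliberal}, and $J_1,\ldots,J_{2n+1}$ is a chain of quasi J\'onsson polymorphisms of $\sA$.

\subsection{Implicationally simple structures}\label{sect:simple}

A \emph{link} is a pp-formula $\phi$ over $\sA$ with two distinguished injective $k$-tuples of free variables, the \emph{input} $\tuple u$ and the \emph{output} $\tuple v$. These may overlap, and there may be further free variables. A link pp-defines a digraph on $A^k$, namely
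\[
R_\phi:=\{(f(\tuple u),f(\tuple v))\mid f\in\phi^{\sA}\}.
\]

\begin{definition}\label{def:implication}
The vertices of the digraph $\Ginj$ are the pairs $(E,C)$ of pp-definable relations with $\emptyset\neq C\subsetneq E\subseteq I_k^A$. There is an arc from $(E,C)$ to $(F,D)$ if some link $\phi$, then called an \emph{injective implication}, has the following properties:
\begin{enumerate}
\item its input $\tuple u$ and output $\tuple v$ have different scopes, and together contain all its free variables;
\item all maps in $\phi^{\sA}$ are injective;
\item $\proj_{\tuple u}(\phi^{\sA})=E$ and $\proj_{\tuple v}(\phi^{\sA})=F$;
\item $D$ is the set of $R_\phi$-successors of the tuples in $C$.
\end{enumerate}
The structure $\sA$ is \emph{implicationally simple on injective instances} if $\Ginj$ has no directed cycle.
\end{definition}

This is the definition from~\cite{NPW}, except that loops are deleted from $\Ginj$ there. We keep them and count them as cycles, which can only strengthen Theorem~\ref{thm:main}.

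\subsection{Finite duality and orbitals}

Fix $d\geq1$ such that every obstruction of $\sB$ has at most $d$ tuples in all its relations together. We use finite duality through the following lemma.

\begin{lemma}\label{lem:duality}
Let $\delta_0,\ldots,\delta_d$ be finite conjunctions of atoms, possibly with parameters. If any $d$ of them can be satisfied simultaneously, then all of them can.
\end{lemma}

\begin{proof}
Choose a finite $S\subseteq A$ with $|S|\geq k$ that contains all parameters. Let $\sX$ be the structure whose elements are the variables and the elements of $S$, and whose tuples are given by the atoms of $\delta_0,\ldots,\delta_d$ and by all true atoms with entries in $S$.

Suppose that an obstruction $\sF$ maps to $\sX$. Apart from true atoms over $S$, the images of its tuples come from at most $d$ of the $\delta_j$. Composing with a common solution of these, extended by the identity on $S$, maps $\sF$ to $\sB$, which is impossible. Hence there is a homomorphism $f\colon\sX\to\sB$. By (H), it agrees on $S$ with some $\alpha\in\gG$, and $\alpha^{-1}f$ is the desired solution.
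\end{proof}

\begin{lemma}\label{lem:orbitals}
Every injective orbital is a connected digraph on $A$, and $I_2^A$ is pp-definable in $\sB$.
\end{lemma}

\begin{proof}
If $k\geq3$, then $I_2^A$ is the only injective orbital, and it is a projection of any orbit of injective $k$-tuples.

Let $k=2$. Given injective orbitals $Q_0,\ldots,Q_d$ and $a,b\in A$, consider the atoms
\[
Q_0(a,x_1),\ Q_1(x_1,x_2),\ \ldots,\ Q_d(x_d,b).
\]
By transitivity, every element has a successor and a predecessor in every $Q_j$. So if one atom is omitted, the others can be satisfied by working inwards from $a$ and from $b$. Lemma~\ref{lem:duality} gives $Q_0\circ\cdots\circ Q_d=A^2$, which proves connectivity.

It also follows that, among the compositions of injective orbitals that are contained in $I_2^A$, there is one with the largest number of factors; call it $T$. Suppose that $(a,b)\in I_2^A\setminus T$, and let $Q$ be the orbit of $(b,a)$. Then $T\cap Q^{-1}=\emptyset$, so $T\circ Q\subseteq I_2^A$, contrary to the choice of $T$. Thus $I_2^A=T$, which is pp-definable.
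\end{proof}

\subsection{Orbitals and quasi J\'onsson operations}

\begin{lemma}\label{lem:zigzag}
Let $a,b\in A$, let $Q$ be an injective orbital, and let $\sim$ be an equivalence relation on $A$. If
\[
J_i(a,x,b)\sim J_i(a,y,b)
\]
for all $i$ and all $(x,y)\in Q$, then $e(a)\sim e(b)$.
\end{lemma}

\begin{proof}
As $Q$ is connected, $J_i(a,a,b)\sim J_i(a,b,b)$ for all $i$. Hence, by Definition~\ref{def:jonsson},
\begin{align*}
e(a)&=J_1(a,a,b)\sim J_1(a,b,b)\\
&=J_2(a,b,b)\sim J_2(a,a,b)\\
&=J_3(a,a,b)\sim\cdots\sim J_{2n+1}(a,b,b)=e(b).\qedhere
\end{align*}
\end{proof}

\subsection{Composition of implications}

To \emph{compose} links $\phi$ and $\psi$, rename variables so that the output of $\phi$ is the input of $\psi$ and no other variable is shared, and take the conjunction. The resulting link $\phi\psi$ has the input of $\phi$ and the output of $\psi$. No variables are quantified in this process, and $(\phi\psi)^{\sA}$ may contain non-injective maps.

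The overlap of the input $\tuple u$ and the output $\tuple v$ of $\phi$ is recorded by the partial injection $\sigma_\phi:=\{(i,j)\mid u_i=v_j\}$ of $[k]$. By construction,
\[
R_{\phi\psi}=R_\phi\circ R_\psi
\quad\text{and}\quad
\sigma_{\phi\psi}=\sigma_\phi\circ\sigma_\psi.
\]

\begin{lemma}\label{lem:power}
Let $\psi$ be a composition of injective implications with $\sigma_\psi=\{(i,i)\mid i\in I\}$ for some $I\subseteq[k]$. Let $O$ be an orbit such that $R_\psi$ meets $O\times O$. Then $R_\psi^{d+1}$ contains every $(\tuple p,\tuple q)\in O\times O$ such that $p_i=q_i$ for all $i\in I$.
\end{lemma}

\begin{proof}
Fix $h\in\psi^{\sA}$ that sends both the input and the output into $O$. Let $\delta$ be the conjunction of all parameter-free atoms satisfied by $h$, with the same input and output as $\psi$. Each implication in $\psi$ has more than $k$ free variables, and $h$ is injective on them. Applying (H) to each implication separately gives $\delta^{\sA}\subseteq\psi^{\sA}$. It therefore suffices to show that $(\tuple p,\tuple q)\in R_\delta^{d+1}$.

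Write the composition of $d+1$ copies of $\delta$ as $\delta_0\wedge\cdots\wedge\delta_d$, where $\delta_j$ has input $\tuple w^j$ and output $\tuple w^{j+1}$. Suppose that a variable occurs both in one of $\tuple w^0,\delta_0,\ldots,\delta_{j-1}$ and in one of $\delta_{j+1},\ldots,\delta_d,\tuple w^{d+1}$. Then it occurs in $\tuple w^j$ and in $\tuple w^{j+1}$, so it is one of the variables
\begin{equation}\label{eq:persistent}
w^0_i=w^1_i=\cdots=w^{d+1}_i\qquad(i\in I).
\end{equation}
Since $\tuple p$ and $\tuple q$ agree on $I$, we can in particular substitute the parameters $\tuple p$ for $\tuple w^0$ and $\tuple q$ for $\tuple w^{d+1}$.

By Lemma~\ref{lem:duality}, it remains to satisfy the resulting formula with an arbitrary $\delta_j$ omitted. The maps $\alpha h$ with $\alpha\in\gG$ show that every tuple in $O$ has an $R_\delta$-successor and an $R_\delta$-predecessor in $O$. So we can satisfy $\delta_0,\ldots,\delta_{j-1}$ in turn starting from $\tuple p$, and $\delta_d,\ldots,\delta_{j+1}$ in turn starting from $\tuple q$. The two assignments overlap only in the variables~\eqref{eq:persistent}, where they agree.
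\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the theorem}}

\begin{proof}
Suppose that $\Ginj$ has a cycle through $(E,C)$. Let $\phi$ be the composition of the implications along it, starting at $(E,C)$, and put $R:=R_\phi$. By items 3) and 4) of Definition~\ref{def:implication}, $R$ is a digraph on $E$ in which every vertex has a successor and a predecessor, and no arc leaves $C$.

\emph{Step 1: two orbits.}
An infinite forward walk from $C$ stays in $C$, and so visits some orbit $O\subseteq C$ twice. An infinite backward walk from $E\setminus C$ stays outside $C$, and so visits some orbit $P\subseteq E\setminus C$ twice. Thus $R^s$ meets $O\times O$ and $R^t$ meets $P\times P$ for some $s,t\geq1$. Since $R$ is invariant under $\gG$, the same holds for all positive multiples of $s$ and $t$.

Put $m:=s\cdot t\cdot k!$. The partial injection $\sigma_\phi^m$ is the identity on the set $I$ of points that lie on cycles of $\sigma_\phi$, and is undefined elsewhere. By item 1) of Definition~\ref{def:implication}, $\sigma_\phi$ is not total, so $I\neq[k]$. Permuting coordinates, we may assume that $1\notin I$.

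Let $\Theta:=R^{m(d+1)}$. This digraph is pp-definable, and none of its arcs leaves $C$. Lemma~\ref{lem:power}, applied to the composition of $m$ copies of $\phi$, gives the following.
\begin{itemize}
\item[($*$)] If $\tuple p$ and $\tuple q$ both lie in $O$ or both lie in $P$, and differ at most in the first entry, then $(\tuple p,\tuple q)\in\Theta$.
\end{itemize}

\emph{Step 2: a walk out of $C$.}
Fix $\tuple c\in I_{k-1}^A$. By $(k-1)$-transitivity, there are $a,b\in A$ with $(a,\tuple c)\in O$ and $(b,\tuple c)\in P$. As $\gG$ has no $k$-algebraicity, there is $a'\neq a$ with $(a',\tuple c)\in O$. Let $Q$ be the orbit of $(a,a')$.

For every $(x,y)\in Q$ there is then a tuple $\tuple c'$ such that $(x,\tuple c')$ and $(y,\tuple c')$ lie in $O$. By ($*$), $\Theta$ has the arcs
\[
(a,\tuple c)\leftrightarrow(a,\tuple c),\quad
(x,\tuple c')\leftrightarrow(y,\tuple c'),\quad
(b,\tuple c)\leftrightarrow(b,\tuple c).
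\]
Applying $J_i$ to them and using~\eqref{eq:middle}, we obtain the arcs
\begin{equation}\label{eq:arcs}
\bigl(J_i(a,x,b),e(\tuple c)\bigr)\leftrightarrow\bigl(J_i(a,y,b),e(\tuple c)\bigr).
\end{equation}
Write $z\sim z'$ if $C$ contains both or neither of $(z,e(\tuple c))$ and $(z',e(\tuple c))$. Since no arc leaves $C$, \eqref{eq:arcs} gives $J_i(a,x,b)\sim J_i(a,y,b)$. Hence $e(a)\sim e(b)$ by Lemma~\ref{lem:zigzag}. But $e$ preserves $O$ and $P$, so $(e(a),e(\tuple c))\in C$ and $(e(b),e(\tuple c))\notin C$, a contradiction.
\end{proof}

\subsection{Proof of \texorpdfstring{Corollary~\ref{cor:main}}{the corollary}}

Call a constraint $K\subseteq A^U$ \emph{separating} if it is non-empty and, for all distinct $x,y\in U$, contains a map $f$ with $f(x)\neq f(y)$. Let $K^*$ be the set of injective maps in $K$. By Lemma~\ref{lem:orbitals}, $K^*$ is pp-definable and $e$ is injective.

\begin{lemma}\label{lem:separating}
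Let $K\subseteq A^U$ be a separating constraint.
\begin{enumerate}
\item Let $m\in[k]$, let $\tuple u\in U^m$, and let $T\subseteq I_m^A$ be pp-definable. If $K':=\{f\in K\mid f(\tuple u)\in T\}$ is non-empty, then it is separating.
\item $K^*$ is non-empty, and $\proj_{\tuple u}(K^*)=\proj_{\tuple u}(K)\cap I_k^A$ for all $\tuple u\in U^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1), suppose that every map in $K'$ takes equal values on two fixed distinct variables $x,y$. Pick $f\in K'$ and put $a:=f(x)=f(y)$. Since $f(\tuple u)$ is injective, we may permute coordinates so that $a$ is not among $f(u_2),\ldots,f(u_m)$. As $\gG$ has no $k$-algebraicity, some $\alpha\in\gG$ fixes these elements and sends $a$ to some $b\neq a$.

Let $g\in K$ and $i\in[2n+1]$, and put $h:=J_i(f,g,\alpha f)\in K$. By transitivity, there is $\tuple t\in T$ with $t_1=g(u_1)$. The tuples $f(\tuple u)$ and $\alpha f(\tuple u)$ differ at most in the first entry, so~\eqref{eq:middle} gives
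\[
h(\tuple u)=J_i\bigl(f(\tuple u),\tuple t,\alpha f(\tuple u)\bigr)\in T.
\]
Thus $h\in K'$, and so $h(x)=h(y)$. This says that
\[
J_i(a,g(x),b)=J_i(a,g(y),b).
\]
Since $K$ is separating, the pairs $(g(x),g(y))$ with $g\in K$ cover an injective orbital. Lemma~\ref{lem:zigzag}, with equality as $\sim$, gives $e(a)=e(b)$. This contradicts the injectivity of $e$.

For 2), impose the conditions $x\neq y$ for distinct $x,y\in U$ one at a time. Each step leaves the constraint non-empty because it was separating, and hence leaves it separating by 1). So $K^*\neq\emptyset$. Given an orbit $O\subseteq\proj_{\tuple u}(K)\cap I_k^A$, we may by 1) impose $O(\tuple u)$ before doing this, which shows that $O\subseteq\proj_{\tuple u}(K^*)$. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put $\ell:=\max(k+1,b_{\sB})$, and let $\inst$ be a non-trivial $(k,\ell)$-minimal instance over $\sA$. We modify $\inst$ in three steps, keeping it non-trivial and $(k,\ell)$-minimal, and then solve it.

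\emph{Step 1: making the constraints separating.}
Suppose that $\proj_{(x,y)}(\inst)$ is the equality relation for distinct variables $x,y$. Replacing $y$ by $x$ in a tuple $\tuple u$ of length at most $k$ does not change $\proj_{\tuple u}(\inst)$, because some constraint has both $\tuple u$ and $x$ in its scope. So substituting $x$ for $y$ in all constraints gives a non-trivial $(k,\ell)$-minimal instance with fewer variables. Its solutions extend to solutions of $\inst$ by giving $y$ the value of $x$. Repeating this, we may assume that all constraints are separating.

\emph{Step 2: making the constraints injective.}
Replace every constraint $K$ by $K^*$. By Lemma~\ref{lem:separating}, the new constraints are non-empty, and their projections onto $k$-tuples with distinct variables agree. Only such tuples need checking, here and in Step~3. Indeed, if a non-empty constraint consists of injective maps, then by $(k-1)$-transitivity its projection onto a tuple with fewer than $k$ distinct variables is a single orbit, which depends only on that tuple.

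\emph{Step 3: shrinking the projections to orbits.}
Suppose that $\proj_{\tuple u}(\inst)$ contains more than one orbit for some $\tuple u\in I_k^{\V}$. These orbits are relations of $\sA$, so $\Ginj$ has vertices of the form $(\proj_{\tuple u}(\inst),C)$ with $\tuple u\in I_k^{\V}$. The digraph is finite, and acyclic by Theorem~\ref{thm:main}. We can therefore choose $\tuple u$ and $C$ so that this vertex has no arc to any vertex of this form.

Replace every constraint $K$ whose scope contains $\tuple u$ by
\[
K':=\{f\in K\mid f(\tuple u)\in C\}.
\]
All these constraints have projection $C$ onto $\tuple u$, so they are non-empty and agree on all permutations of $\tuple u$. Let $\tuple v$ be any other injective $k$-tuple in the scope of such a $K$. If $\proj_{\tuple v}(K')\subsetneq\proj_{\tuple v}(K)$, then the restriction of $K$ to the variables of $\tuple u$ and $\tuple v$ is defined by an injective implication from $(\proj_{\tuple u}(\inst),C)$ to $(\proj_{\tuple v}(\inst),\proj_{\tuple v}(K'))$, contrary to our choice. So the projection onto $\tuple v$ is unchanged, and the new instance is $(k,\ell)$-minimal.

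Each constraint consists of finitely many orbits. After finitely many repetitions, $\proj_{\tuple u}(\inst)$ is therefore a single orbit for all $\tuple u\in\V^k$.

\emph{Step 4: reading off a solution.}
Define a structure $\sX$ on $\V$ in the signature of $\sB$ by placing $\tuple u$ in the relation $O$ when $\proj_{\tuple u}(\inst)=O$. Every map in a constraint with scope $U$ embeds the substructure of $\sX$ induced on $U$ into $\sB$. Since $\ell\geq b_{\sB}$, no bound of $\sB$ embeds into $\sX$, and so there is an embedding $g\colon\sX\to\sB$.

Let $K$ be a constraint with scope $U$, and let $f\in K$. The maps $g|_U$ and $f$ are injective and satisfy the same parameter-free atoms. By (H), or by $(k-1)$-transitivity if $|U|<k$, we have $g|_U=\alpha f\in K$ for some $\alpha\in\gG$. Hence $g$ is a solution. Steps~2 and~3 only shrank constraints, so the original instance has a solution as well.
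\end{proof}

\begin{thebibliography}{99}

\bibitem{Bulatov}
A.~A. Bulatov, ``A dichotomy theorem for nonuniform CSPs,'' in \emph{Proc. FOCS}, 2017.

\bibitem{Zhuk}
D.~Zhuk, ``A proof of the CSP dichotomy conjecture,'' \emph{J. ACM}, vol.~67, no.~5, 2020.

\bibitem{BK14}
L.~Barto and M.~Kozik, ``Constraint satisfaction problems solvable by local consistency methods,'' \emph{J. ACM}, vol.~61, no.~1, 2014.

\bibitem{BK09}
L.~Barto and M.~Kozik, ``Congruence distributivity implies bounded width,'' \emph{SIAM J. Comput.}, vol.~39, no.~4, 2009.

\bibitem{BodirskyBook}
M.~Bodirsky, \emph{Complexity of Infinite-Domain Constraint Satisfaction}. Cambridge University Press, 2021.

\bibitem{NPW}
T.~Nagy, M.~Pinsker, and M.~Wrona, ``New sufficient algebraic conditions for local consistency over homogeneous structures of finite duality,'' arXiv:2502.02090, 2025.

\bibitem{Wrona20}
M.~Wrona, ``On the relational width of first-order expansions of finitely bounded homogeneous binary cores with bounded strict width,'' in \emph{Proc. LICS}, 2020; arXiv:2005.04145.

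\bibitem{NP}
T.~Nagy and M.~Pinsker, ``Strict width for constraint satisfaction problems over homogeneous structures of finite duality,'' arXiv:2402.09951, 2024.

\bibitem{Wrona24}
M.~Wrona, ``Quasi directed J\'onsson operations imply bounded width (for fo-expansions of symmetric binary cores with free amalgamation),'' arXiv:2402.16540, 2024.

\bibitem{DW}
L.~Dorochko and M.~Wrona, ``Constraint satisfaction problems over finitely bounded homogeneous structures: a dichotomy between FO and L-hard,'' arXiv:2601.22691, 2026.

\bibitem{MP}
A.~Mottet and M.~Pinsker, ``Smooth approximations and CSPs over finitely bounded homogeneous structures,'' in \emph{Proc. LICS}, 2022.

\bibitem{MNP}
A.~Mottet, T.~Nagy, and M.~Pinsker, ``An order out of nowhere: a new algorithm for infinite-domain CSPs,'' in \emph{Proc. ICALP}, 2024.

\bibitem{MarimonPinsker}
P.~Marimon and M.~Pinsker, ``Minimal operations over permutation groups,'' arXiv:2410.22060, 2024.

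\bibitem{MNPW}
A.~Mottet, T.~Nagy, M.~Pinsker, and M.~Wrona, ``Collapsing the bounded width hierarchy for infinite-domain constraint satisfaction problems: when symmetries are enough,'' \emph{SIAM J. Comput.}, vol.~53, 2024.

\bibitem{Jonsson}
B.~J\'onsson, ``Algebras whose congruence lattices are distributive,'' \emph{Math. Scand.}, vol.~21, pp.~110--121, 1967.

\bibitem{BK12}
L.~Barto and M.~Kozik, ``Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem,'' \emph{Log. Methods Comput. Sci.}, vol.~8, no.~1, 2012.

\end{thebibliography}

\end{document}
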